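\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\I}{\mathbb I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\D}{\mathrm D}
\newcommand{\tD}{\tilde{\mathrm D}}
\newcommand{\bD}{\bar{\mathrm D}}
\newcommand{\Oi}{\mathrm O_{\cap}}
\newcommand{\Ou}{\mathrm O_{\cup}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Corr}{Corr}
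\DeclareMathOperator{\Inf}{Inf}

\begin{document}
\title[Variance and overlap in Bernoulli percolation]{The sharp variance--overlap relation and chaos of all geodesics in Bernoulli percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the chemical distance of supercritical Bernoulli percolation on $\Z^d$ when edges are resampled over time. Nguyen compared its variance with the time integral of the overlap of geodesics, up to logarithmic factors and additive errors, for $p$ below the oriented percolation threshold. We prove that the two quantities have the same order, with no error term, for every $d\ge2$ and every $p\in(p_c,1)$, uniformly in the endpoints. This overlap counts only the edges that belong to all geodesics. Below the oriented threshold we also prove that, at every time, its order is unchanged if one counts the edges that belong to some geodesic. Hence all geodesics are chaotic simultaneously. This last statement is false above the oriented threshold.
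\end{abstract}
\maketitle

\section{Introduction}
\subsection{Model and main results}
\emph{Bernoulli percolation} is the simplest model of a random medium. Fix $d\ge 2$ and let $\cE$ be the set of nearest-neighbor edges of $\Z^d$. Let $\omega=(\omega_e)_{e\in\cE}$ be independent Bernoulli variables of parameter $p$, and call $e$ \emph{open} if $\omega_e=1$ and \emph{closed} otherwise. We always assume $p_c(d)<p<1$, so that almost surely there is exactly one infinite open cluster $\cC_\infty$; see \cite{Gri}.

The \emph{chemical distance} $\D(x,y)$ is the least length of an open path from $x$ to $y$. Let $[x]$ be the point of $\cC_\infty$ nearest to $x$ in the $\ell^\infty$ distance, ties being broken by a deterministic rule. For $z\in\Z^d\setminus\{0\}$ we study
\[
\tD=\tD(0,z):=\D([0],[z]).
\]
A \emph{geodesic} is a shortest open path from $[0]$ to $[z]$. There are usually many. We write $\pi$ for the set of edges that belong to every geodesic, and $\Gamma$ for the set of edges that belong to at least one.

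Dembin \cite[Theorem 1.1]{Dem} proved that $\tD$ is \emph{superconcentrated}: for $p>p_c(d)$, $x\in\Z^d$ and $n\ge2$,
\begin{equation}\label{eq:dembin}
\Var(\tD(0,nx))\le C_x\frac{n}{\log n}.
\end{equation}
For Gaussian systems, Chatterjee \cite{Cha} showed that superconcentration is equivalent to \emph{chaos} of the optimizer under a small perturbation. To formulate this here, let $\omega'$ be an independent copy of $\omega$ and let $(U_e)_{e\in\cE}$ be independent uniform variables on $[0,1]$. Set $\omega_e(t)=\omega_e$ if $U_e\ge t$, and $\omega_e(t)=\omega'_e$ otherwise. Write $\tD^t,\pi^t,\Gamma^t$ for the above objects in $\omega(t)$, and define two expected overlaps,
\[
\Oi(t):=\E|\pi\cap\pi^t|,\qquad \Ou(t):=\E|\Gamma\cap\Gamma^t|.
\]

The sharp form of Chatterjee's principle is the relation $\Var(\tD)\asymp\int_0^1\Oi(t)\,dt$. Ahlberg, Deijfen and Sfragara \cite[Theorem 1]{ADS} proved its analogue for first passage percolation with integer weights of finite second moment. There the effect of resampling an edge is bounded by the change in its weight. For the chemical distance there is no such bound, because closing an edge may force an arbitrarily long detour.

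The closest earlier result is due to Nguyen \cite[Theorem 1.1]{Ngu}. Let $\vec p_c(d)$ be the threshold of oriented bond percolation, and assume
\begin{equation}\label{BK}\tag{BK}
p_c(d)<p<\vec p_c(d).
\end{equation}
Nguyen's theorem states that, for $z=nx$ and every $\alpha>0$,
\begin{equation}\label{eq:nguyen}
\frac1C\int_0^1\Oi(t)\,dt-C(\log n)^{d+8}\le\Var(\tD)\le C\alpha^2\int_0^1\Oi(t)\,dt+Ce^{-\alpha/C}n+C(\log n)^{2d+6}.
\end{equation}
To make the term $e^{-\alpha/C}n$ smaller than $n$ by a power, one must take $\alpha$ of order $\log n$, which costs a factor $(\log n)^2$.

Our first result removes this factor, all additive errors, and the assumption \eqref{BK}. We write $f\asymp g$ if $cg\le f\le Cg$ with positive constants that depend only on $d$ and $p$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p_c(d)<p<1$. For all $z\ne0$,
\begin{equation}\label{eq:main}
\Var(\tD)\asymp\int_0^1\E|\pi\cap\pi^t|\,dt .
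\end{equation}
More generally,
\begin{equation}\label{eq:main2}
\E\big[(\tD-\tD^t)^2\big]\asymp\int_0^t\Oi(s)\,ds\quad(0\le t\le1),\qquad
\Cov(\tD,\tD^t)\asymp\int_t^1\Oi(s)\,ds\quad(0\le t\le\tfrac12).
\end{equation}
\end{theorem}

The chaos statements of \cite{ADS,Ngu} concern the intersection of all geodesics. When geodesics are not unique, such a statement does not prevent one and the same path from being a geodesic at both times $0$ and $t$. Our second result controls all geodesics at once.

\begin{theorem}\label{thm:union}
Assume \eqref{BK}. For all $z\neq0$ and $t\in[0,1]$,
\[
\E|\Gamma\cap\Gamma^t|\asymp\E|\pi\cap\pi^t|.
\]
Consequently, \eqref{eq:main} and \eqref{eq:main2} also hold for $\Ou$. They hold as well for the expected overlap of any measurable choice of geodesics of $\omega$ and $\omega(t)$, even a choice that depends on both configurations.
\end{theorem}

As a consequence we obtain the following form of the transition from stability to chaos, to be compared with \cite{GaH}, \cite{ADS} and \cite[Theorem 1.2]{Ngu}.

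\begin{corollary}\label{cor}
Let $p_c(d)<p<1$, $z\ne0$ and $\hat t:=\Var(\tD)/\E|\pi|$. For all $t\in(0,1]$:
\begin{itemize}
\item[(i)] (Stability) $\Corr(\tD,\tD^t)\ge1-Ct/\hat t$.
\item[(ii)] (Chaos) $\Oi(t)\le C(\hat t/t)\,\E|\pi|$.
\item[(iii)] (Chaos of all geodesics) Under \eqref{BK}, we have $\E|\pi|\asymp\E|\Gamma|\asymp|z|_1$ and $\Ou(t)\le C\Var(\tD)/t$. In particular, if $z=nx$ and $t_n\log n\to\infty$, then $\E|\Gamma\cap\Gamma^{t_n}|=o(n)$.
\end{itemize}
\end{corollary}

The linear lower bound on $\E|\pi|$ in (iii) appears in \cite{Ngu}. For first passage percolation with finite weights, linear bounds on the mean sizes of the intersection and of the union are due to Nakajima \cite{Nak}. They correspond to the case $t=0$ of Theorem \ref{thm:union}.

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:union} fails for every $p\in(\vec p_c(d),1)$. Take $z=(n,\dots,n)$. The edges open in both $\omega$ and $\omega(t)$ form a percolation of parameter $p(1-t(1-p))$, which exceeds $\vec p_c(d)$ for a small fixed $t>0$. In supercritical oriented percolation, the probability of an open oriented path from $0$ to $(n,\dots,n)$ is bounded below uniformly in $n$. For this standard fact see \cite{Dur} when $d=2$; in general it follows from the block construction of \cite{BG} and \cite[Section 4]{GrH}. By Harris' inequality we may also require that $0$ lie in an infinite cluster. The oriented path is then a geodesic at both times, so $\Ou(t)\ge cn$. On the other hand, $\Oi(t)=o(n)$ by Corollary \ref{cor}(ii) and \eqref{eq:dembin}.
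\end{remark}

We do not decide whether Theorem \ref{thm:union} holds at the single value $p=\vec p_c(d)$. Nor do we prove the conjecture of \cite{ADS,Ngu} that the distance decorrelates for $t\gg\hat t$. By \eqref{eq:main2}, for $t\le1/2$ decorrelation is equivalent to $\int_t^1\Oi=o(\int_0^1\Oi)$.

\subsection{Sketch of the proofs}
For an edge or a finite set of edges $F$, let $\sigma^0_F\omega$ and $\sigma^1_F\omega$ be obtained from $\omega$ by closing and by opening $F$. Put $\nabla_eg(\omega):=g(\sigma_e^0\omega)-g(\sigma_e^1\omega)$, and define the \emph{total co-influence}
\[
\Inf(t):=\sum_{e\in\cE}\E\big[\nabla_e\tD(\omega)\,\nabla_e\tD(\omega(t))\big].
\]
As in \cite{TV,ADS,Ngu}, we start from the covariance formula
\begin{equation}\label{eq:cov}
\Cov(\tD,\tD^t)=p(1-p)\int_t^1\Inf(s)\,ds .
\end{equation}
We compare the integrand with the overlap at each fixed time.

\begin{theorem}\label{thm:inf}
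Let $p_c(d)<p<1$ and $z\ne0$. Then $\Inf(t)\le C\,\Oi(t)$ for $t\in[0,1]$, and $\Inf(t)\ge c\,\Oi(t)$ for $t\in[0,3/4]$.
\end{theorem}

In \cite{Ngu}, long detours are counted along a whole geodesic by a lattice animal bound. This is the source of the error proportional to $n$ in \eqref{eq:nguyen}. We need instead to show that long detours are rare among the edges of the overlap, however small the overlap may be.

\smallskip\noindent\underline{\textbf{Step 1}}: \textbf{A seminorm.}
The quantity $\|g\|_t=\E[g(\omega)g(\omega(t))]^{1/2}$ is a seminorm, and it is monotone on non-negative functions. So an event can be split into cases in one configuration, and each case needs to be estimated only when it occurs in both configurations.

\smallskip\noindent\underline{\textbf{Step 2}}: \textbf{Long detours.}
Condition on the configuration outside a box around $e$, and let $m$ be a conditional median of $\tD$. If $\nabla_e\tD$ exceeds the volume of the box, then two disjoint clusters join $e$ to its boundary. Moreover, either $\tD<m$ when $e$ is open, or $\tD$ is far above $m$ when $e$ is closed. The first event is increasing, and we show that two disjoint clusters remain unlikely given any increasing event. For the second event we cut certain small U-turns, called hairpins. This raises its probability from $\phi$ to at least $\phi^{1-\kappa}$. The enlarged event is still controlled by $\pi$, because a hairpin on a geodesic can be short-circuited by opening a single edge. The comparison adapts the enhancement argument of Aizenman and Grimmett \cite{AG}.

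\smallskip\noindent\underline{\textbf{Step 3}}: \textbf{From the union to the intersection.}
Under \eqref{BK}, a long open path can be shortened at a positive density of places, an idea of van den Berg and Kesten \cite{vdBK}. Given $e\in\Gamma\cap\Gamma^t$, we open a shortcut at the first scale around $e$ at which this density is guaranteed. All geodesics of one configuration must then pass through that scale. A random threshold in the choice of the scale keeps the cost of the operation bounded. All smaller scales are atypical, and this lets us descend to a bounded scale with an error that is a small multiple of $\Ou(t)$ itself.

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor} via Theorems \ref{thm:union} and \ref{thm:inf}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:cov}, we have $\E[(\tD-\tD^t)^2]=2p(1-p)\int_0^t\Inf(s)\,ds$. Both upper bounds in \eqref{eq:main2} therefore follow from Theorem \ref{thm:inf}. The function $\Oi$ is non-increasing (Lemma \ref{lem:norm}), so the first half of any interval carries at least half of its integral. The first halves of the intervals in \eqref{eq:main2} lie in $[0,3/4]$, and Theorem \ref{thm:inf} gives the lower bounds. Taking $t=0$ in the covariance estimate gives \eqref{eq:main}.
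\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By monotonicity, $t\,\Oi(t)\le\int_0^t\Oi\le t\,\E|\pi|$. Since $1-\Corr(\tD,\tD^t)=\E[(\tD-\tD^t)^2]/(2\Var(\tD))$, both (i) and (ii) follow from Theorem \ref{thm:main}. For (iii), note that $|\pi|\le\tD\le|\Gamma|$ and $\E\tD\asymp|z|_1$ (Subsection \ref{sec:perc}). Now apply Theorem \ref{thm:union} at times $0$ and $t$, together with (ii) and \eqref{eq:dembin}.
\end{proof}

\subsection{Organization of the paper and notation}
Section \ref{sec:ing} collects the tools. Theorem \ref{thm:inf} is proved in Section \ref{sec:inf}, and Theorem \ref{thm:union} in Section \ref{sec:union}. The appendices contain the Fourier computations and a uniform lower bound on the overlap.
\begin{itemize}
\item \emph{Lattice.} The unit vectors are $u_1,\dots,u_d$, and the norms on $\Z^d$ are $|\cdot|_1$ and $|\cdot|_\infty$. We set $\Lambda_r(x)=\{v:|v-x|_\infty\le r\}$, $\Lambda_r=\Lambda_r(0)$ and $\partial\Lambda_r(x)=\Lambda_r(x)\setminus\Lambda_{r-1}(x)$.
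\item \emph{Edges.} The endpoints of $e$ are labelled $x_e,y_e$. The set of edges with both endpoints in $V$ is $\cE(V)$.
\item \emph{Configurations.} We work on the full-measure set of configurations all of whose finite modifications have exactly one infinite cluster. An event is \emph{increasing in $F$} if it is preserved by opening edges of $F$, and \emph{decreasing in $F$} if it is preserved by closing them. The operator $\E_F$ averages over the edges of $F$.
\item \emph{Constants.} We put $q=\min(p,1-p)$. The positive constants $c,C$ depend only on $d$ and $p$, never on $z$, $t$ or $e$.
\end{itemize}

\section{Ingredients of the proofs}\label{sec:ing}
\subsection{Estimates for supercritical and oriented percolation}\label{sec:perc}
We use the following known results.

\begin{lemma}\label{lem:perc}
Let $p>p_c(d)$ and $r\geq 1$.
\begin{itemize}
\item[(a)] \cite[Section 2.1]{GM} Both $\pr(\cC_\infty\cap\Lambda_r=\varnothing)$ and $\pr(0\leftrightarrow\partial\Lambda_r,\ 0\notin\cC_\infty)$ are at most $Ce^{-cr}$.
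\item[(b)] \cite{AP}, \cite[Corollary 2.2]{GM} For some $\rho=\rho(d,p)$, we have $\pr(\exists x,y\in\Lambda_r:\rho r<\D(x,y)<\infty)\le Ce^{-cr}$.
\item[(c)] \cite[Lemma 7.78]{Gri} If $d\ge3$, there are $L_0\in\mathbb N$ and $\delta>0$ such that, for all $n$, any two points of $[-n,n]^{d-1}\times[0,L_0]$ are joined by an open path inside this slab with probability at least $\delta$.
\item[(d)] (Duality and subcritical decay, \cite[Chapters 5 and 11]{Gri}.) If $d=2$, then with probability at least $1-Ce^{-cr}$ an open circuit in $\Lambda_r\setminus\Lambda_{r/2}$ surrounds $\Lambda_{r/2}$.
\item[(e)] \cite{AB,DT} If $p<\vec p_c(d)$, the probability that an open path of length $r$ with steps in $\{u_1,\dots,u_d\}$ starts at $0$ is at most $Ce^{-cr}$.
\end{itemize}
\end{lemma}

By (a) and (b), $\tD$ has finite moments of all orders and $\E\tD\le C|z|_1$. As $|\Gamma|\le C\tD^d$, both overlaps are finite. Harris' inequality gives $\E\tD\ge\pr(0\in\cC_\infty)^2|z|_1$.

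\subsection{The noise seminorm}
For $g\in L^2$ and $t\in[0,1]$, set
\[
\|g\|_t^2:=\E[g(\omega)g(\omega(t))].
\]
For an event $A$ we write $\|A\|_t=\|\I_A\|_t$. The next lemma lists elementary properties of the noise operator. It is proved in Appendix \ref{app:A}, together with \eqref{eq:cov}.

\begin{lemma}\label{lem:norm}
Let $g,h\in L^2$, let $A$ be an event and let $F\subset\cE$ be finite.
\begin{itemize}
\item[(i)] $\|\cdot\|_t$ is a seminorm, it is non-increasing in $t$, and $\E[g(\omega)h(\omega(t))]\le\|g\|_t\|h\|_t$. In particular, $\pr(A)=\|A\|_1\le\|A\|_t\le\|A\|_0=\pr(A)^{1/2}$.
\item[(ii)] If $|g|\le h$, then $\|g\|_t\le\|h\|_t$.
\item[(iii)] If every configuration of an event $A'$ can be moved into $A$ by changing only edges of $F$, then $\|A'\|_t\le q^{-|F|}\|A\|_t$.
\item[(iv)] If $\E_F\I_A\le1/2$ everywhere, then $\|A\|_t\le2\sum_{f\in F}\|\{\nabla_f\I_A\ne0\}\|_t$.
\end{itemize}
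\end{lemma}

From now on $t$ is fixed, and we abbreviate
\[
a_f:=\|\{f\in\pi\}\|_t,\qquad b_f:=\|\{f\in\Gamma\}\|_t,\qquad\text{so that}\qquad \Oi(t)=\sum_fa_f^2,\quad \Ou(t)=\sum_fb_f^2 .
\]
By the Cauchy--Schwarz inequality, any non-negative family $(v_f)$ and any $r\ge1$ satisfy
\begin{equation}\label{eq:conv}
\sum_{e}\Big(\sum_{f\in\cE(\Lambda_r(x_e))}v_f\Big)^2\le Cr^{2d}\sum_fv_f^2 .
\end{equation}

\subsection{The effect of the regularized points}
The function $\tD$ is not monotone in $\omega$, since $[0]$ and $[z]$ may move. We isolate this effect. For $e\in\cE$, let
\[
h_e:=\min(|x_e|_\infty,|x_e-z|_\infty),\qquad r_e:=1+\lfloor h_e^{1/(2d)}\rfloor,\qquad B_e:=\Lambda_{r_e}(x_e).
\]
Let $G_e$ be the event that $[0]$ and $[z]$ lie outside $B_e$ and are unchanged by every modification of the edges of $\cE(B_e)$. This event does not depend on these edges. On $G_e$, the function $\tD$ is non-increasing in them, and for $f\in\cE(B_e)$ the integer $\nabla_f\tD$ is positive exactly when $f\in\pi(\sigma_f^1\omega)$. By Lemma \ref{lem:norm}(iii),
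\begin{equation}\label{eq:piv}
\|G_e\cap\{\nabla_f\tD\ne0\}\|_t\le a_f/q,\qquad f\in\cE(B_e).
\end{equation}

\begin{lemma}\label{lem:reg}
For all $e\in\cE$ and $k\ge1$, we have $\pr(G_e^c)\le Ce^{-ch_e}$ and $\pr(|\nabla_e\tD|\ge k)\le Ce^{-ck}$.
\end{lemma}
\begin{proof}
For the first bound we may assume that $h=h_e$ is large. Let $A$ be the event that, for both $v\in\{0,z\}$, the box $\Lambda_{h/4}(v)$ meets $\cC_\infty$ and each of its vertices that is joined to $\partial\Lambda_{h/2}(v)$ belongs to $\cC_\infty$. Lemma \ref{lem:perc}(a) gives $\pr(A^c)\le Ce^{-ch}$. On $A$, the point $[v]$ lies in $\Lambda_{h/2}(v)$ and is determined by the edges of this box, which is disjoint from $B_e$. Hence $G_e$ holds if all modifications of $\omega$ in $\cE(B_e)$ belong to $A$. Since $|\cE(B_e)|\le C\sqrt h$, Lemma \ref{lem:norm}(iii) with $t=1$ gives $\pr(G_e^c)\le q^{-C\sqrt h}\pr(A^c)$, which suffices.

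For the second bound, let $\D_j$ and $[\cdot]_j$ refer to $\sigma_e^j\omega$, for $j=0,1$. If $\D_1([0]_0,[z]_0)<\D_0([0]_0,[z]_0)$, then a shortest path for $\D_1$ uses $e$. In that case both $x_e$ and $y_e$ lie in the infinite cluster of $\sigma_e^0\omega$, and the difference of the two distances is at most $\D_0(x_e,y_e)$. By the triangle inequality,
\[
|\nabla_e\tD|\le \D_0(x_e,y_e)\I(\D_0(x_e,y_e)<\infty)+\D_1([0]_0,[0]_1)+\D_1([z]_0,[z]_1).
\]
The last two distances are finite, and the laws of $\sigma_e^0\omega$ and $\sigma_e^1\omega$ have densities at most $1/q$. So each term has a uniform exponential tail, by Lemma \ref{lem:perc}(a) and (b).
\end{proof}

In particular $\sum_e\pr(G_e^c)^{1/2}\le C$, so the regularized points only produce bounded errors. These are absorbed by the following lemma, proved in Appendix \ref{app:B}.

\begin{lemma}\label{lem:nondeg}
For all $z\ne0$, we have $\Oi(t)\ge c$ for $t\in[0,1]$, and $\Inf(t)\ge c$ for $t\in[0,3/4]$.
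\end{lemma}

\section{Co-influence inequalities for the chemical distance}\label{sec:inf}
In this section $p\in(p_c(d),1)$ is arbitrary. The main estimate says that detours have a stretched exponential tail relative to the size of the overlap.

\begin{proposition}\label{prop:tail}
For all $z\neq0$, $t\in[0,1]$ and $k\ge1$,
\[
\sum_{e\in\cE}\pr\big(|\nabla_e\tD(\omega)|\ge k,\ |\nabla_e\tD(\omega(t))|\ge k\big)\le C\exp(-ck^{1/d})\,\Oi(t).
\]
\end{proposition}

\subsection{Two arms under an increasing conditioning}
For an integer $r\ge2$, consider the open edges of $\cE(\Lambda_r(x_e))\setminus\{e\}$. Let $T_{e,r}$ be the event that they join each of $x_e$ and $y_e$ to $\partial\Lambda_r(x_e)$, but do not join $x_e$ to $y_e$. The usual exploration by slabs \cite[Section 7.4]{Gri} shows that $T_{e,r}$ is unlikely. We check that it survives conditioning on an increasing event.

\begin{lemma}\label{lem:arms}
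If $A$ is increasing in $\cE(\Lambda_r(x_e))$, then
\[
\pr(\omega\in A\cap T_{e,r},\ \omega(t)\in A)\le Ce^{-cr}\|A\|_t^2 .
\]
In particular $\pr(T_{e,r})\le Ce^{-cr}$.
\end{lemma}
\begin{proof}
Let $\mathcal A=\{\omega\in A,\ \omega(t)\in A\}$. Given $U$ and $\omega'$, this event is increasing in the variables $\omega_f$ with $f\in\cE(\Lambda_r(x_e))$. If $d=2$, then $T_{e,r}$ excludes the circuit of Lemma \ref{lem:perc}(d) around $x_e$, and Harris' inequality concludes.

Let $d\ge3$ and $n_i=2+i(L_0+1)$. Let $E_i$ be the set of edges other than $e$ with an endpoint in $\Lambda_{n_i-1}(x_e)$. Let $T_i$ be the event that the $\omega$-open edges of $E_i$ join each of $x_e,y_e$ to $\partial\Lambda_{n_i}(x_e)$, but not to each other. Then $T_{i+1}\subset T_i$, and $T_{e,r}\subset T_i$ when $n_i\le r$.

The shell $\Sigma_i=\{v:n_i\le|v-x_e|_\infty\le n_i+L_0\}$ satisfies $\cE(\Sigma_i)\subset E_{i+1}\setminus E_i$. It is a union of $2d$ slabs as in Lemma \ref{lem:perc}(c), and any two of them either meet or both meet a third. By Harris' inequality, any two points of $\Sigma_i$ are joined inside $\Sigma_i$ with probability at least $\delta^3$.

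Condition on all the randomness except $(\omega_f)_{f\in\cE(\Sigma_i)}$. This determines $T_i$. On $T_i$, choose two points of $\partial\Lambda_{n_i}(x_e)$ that are joined in $E_i$ to $x_e$ and to $y_e$ respectively. The event $T_{i+1}$ requires that they are not joined inside $\Sigma_i$, which is a decreasing condition. By Harris' inequality,
\[
\pr(\mathcal A\cap T_{i+1})\le(1-\delta^3)\,\pr(\mathcal A\cap T_i).
\]
Iterating proves the lemma.
\end{proof}

\subsection{Cutting hairpins}
Let $R=3d+1$. For $w\in\Z^d$, let $Q_w=\{v:|v-w|_1\le R\}$, and let the \emph{cell} $K_w$ be the set of edges incident to $w$ or to $w+u_1$. A configuration has a \emph{hairpin} at $w$ if the open edges of $K_w$ are exactly the three edges of the path
\begin{equation}\label{eq:hairpin}
w+u_2,\quad w,\quad w+u_1,\quad w+u_1+u_2 .
\end{equation}
The \emph{base} of the hairpin is the edge $f_w=\{w+u_2,w+u_1+u_2\}$. As in \cite{BBR}, we reroute paths inside $\ell^1$ balls rather than cubes.

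\begin{lemma}\label{lem:route}
Let $x\ne y$ satisfy $|x-w|_1=|y-w|_1=R$. There is a self-avoiding lattice path from $x$ to $y$ that contains the three edges of \eqref{eq:hairpin}, and whose vertices $v\ne x,y$ all satisfy $|v-w|_1<R$.
\end{lemma}
\begin{proof}
Take $w=0$. For two distinct points of $\ell^1$ norm $j\ge2$, one can choose distinct neighbors of norm $j-1$. Indeed, a point off the axes has at least two such neighbors, and distinct points on the axes have different ones. So there are disjoint paths from $x$ and $y$ along which the norm decreases to $1$. Stop each at its first visit to $\Lambda_3$, at points $x'\ne y'$ of $\partial\Lambda_3$. Note that $\Lambda_3\subset\{|v|_1<R\}$.

The graph $\Lambda_3\setminus\{0,u_1\}$ is the union of the sub-boxes $\{v_1\ge2\}$, $\{v_1\le-1\}$ and $\{\pm v_j\ge1\}$, $j\ge2$. Each of them is $2$-connected, and each of the first two shares at least two vertices with each box $\{\pm v_j\ge1\}$. So the union is $2$-connected. By Menger's theorem it contains two disjoint paths from $\{x',y'\}$ to $\{u_2,u_1+u_2\}$. Concatenate these paths, the two stopped paths and \eqref{eq:hairpin}.
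\end{proof}

Now fix an edge $e$ and an integer $r\ge2$ with $r+R\le r_e$. Put
\[
W:=(x_e+3\Z^d)\cap\Lambda_r(x_e),\qquad F:=\bigcup_{w\in W}\cE(Q_w).
\]
Then $\cE(\Lambda_r(x_e))\subset F\subset\cE(\Lambda_{r+R}(x_e))\subset\cE(B_e)$, and $|F|\le C_1r^d$ with $C_1=C_1(d)$. The cells $K_w$, $w\in W$, are disjoint subsets of $F$.

Let $\bD$ be the least number of edges outside $F$ on an open path from $[0]$ to $[z]$. In other words, open edges of $F$ are given length zero. Clearly
\begin{equation}\label{eq:bar}
\tD-|F|\le\bD\le\tD .
\end{equation}
Let $m$ be the smallest conditional median of $\tD$ given the edges outside $F$. Let $\omega^-$ be obtained from $\omega$ by closing $K_w$ for every $w\in W$ at which $\omega$ has a hairpin. Define
\[
H:=G_e\cap\{\bD>m\},\qquad H^*:=\{\omega:\omega^-\in H\}.
\]
The event $H$ is decreasing in $F$.

\begin{lemma}\label{lem:cut}
We have $\|H\cap T_{e,r}\|_t\le Ce^{-cr}\|H^*\|_t$.
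\end{lemma}
\begin{proof}
Condition on $\omega$ and $\omega(t)$ outside $F$, and denote the conditional probability by $\pr'$. We may assume that both configurations lie in $G_e$. Let $\cH$ be the set of pairs of configurations on $F$ for which both resulting configurations lie in $H$.

For $s\in[0,1/2]$, define a law $\nu_s$ on such pairs as follows. Sample $(\omega,\omega(t))$ on $F$. Then, independently for each $w\in W$ at which both have a hairpin, close $K_w$ in both with probability $s$. Divide $F$ into \emph{blocks}, namely the cells and the remaining single edges. Then $\nu_s$ is a product measure over the blocks. Set $\phi(s)=\nu_s(\cH)$. Since $H$ is decreasing in $F$,
\begin{equation}\label{eq:phi}
\phi(0)=\pr'(\omega\in H,\ \omega(t)\in H),\qquad \phi(1/2)\le\pr'(\omega\in H^*,\ \omega(t)\in H^*).
\end{equation}
We may assume $\phi(0)>0$. We claim that
\begin{equation}\label{eq:ode}
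\phi(s)\log\frac1{\phi(s)}\le C\phi'(s),\qquad 0\le s\le1/2 .
\end{equation}

Let $P_w$ be the event that $\cH$ holds when $\cE(Q_w)$ is closed in both configurations, and fails when it is open in both. Let $P'_w$ be the event that $\cH$ holds when $K_w$ is closed in both, and fails when both have a hairpin at $w$.

The left side of \eqref{eq:ode} is the entropy of $\I_\cH$. By subadditivity of entropy \cite[Theorem 4.10]{BLM}, it is at most the sum over blocks of the expected entropy in that block given all the others. Such a conditional entropy is at most $1$, and it vanishes unless the block can change $\I_\cH$. Each block lies in some $\cE(Q_w)$, and each $\cE(Q_w)$ contains a bounded number of blocks. By monotonicity of $\cH$,
\begin{equation}\label{eq:ent}
\phi(s)\log\frac1{\phi(s)}\le C\sum_{w\in W}\nu_s(P_w).
\end{equation}
Under $\nu_0$, each edge takes either prescribed state in both configurations with probability at least $q^2$. So the probability $\alpha$ of a common hairpin at $w$ is bounded below, uniformly in $t$. Differentiating the product measure gives
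\begin{equation}\label{eq:russo}
\phi'(s)=\alpha\sum_{w\in W}\nu_s(P'_w).
\end{equation}

It remains to show that $\nu_s(P'_w)\ge c\,\nu_s(P_w)$. Fix a state of the pair outside $\cE(Q_w)$ for which $P_w$ holds. When $\cE(Q_w)$ is open, one of the two configurations has a self-avoiding open path between its regularized points with at most $m$ edges outside $F$, where $m$ is the median for that configuration. This path must use an edge of $\cE(Q_w)$, and its ends lie outside $Q_w$. Its first and last vertices $x,y$ in $Q_w$ are therefore distinct and at $\ell^1$ distance $R$ from $w$.

Let $\eta$ be the configuration on $\cE(Q_w)$ whose open edges are exactly those of the path given by Lemma \ref{lem:route}. It has a hairpin at $w$. If both configurations equal $\eta$ on $\cE(Q_w)$, then $\cH$ fails, because the rerouted path has no more edges outside $F$ than the original one. If we then close $K_w$, what remains of $\eta$ consists of two dead ends, attached to the rest of the graph only at $x$ and at $y$. In both configurations $\bD$ then takes the same value as with $\cE(Q_w)$ closed, so $\cH$ holds. Thus $P'_w$ occurs.

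On each cell, the density of $\nu_s$ with respect to $\nu_0$ lies between $1/2$ and $C$, and a bounded number of cells meet $\cE(Q_w)$. So, given the pair outside $\cE(Q_w)$, both configurations equal $\eta$ with $\nu_s$-probability at least $c$. This proves $\nu_s(P'_w)\ge c\,\nu_s(P_w)$. Together with \eqref{eq:ent} and \eqref{eq:russo}, it proves \eqref{eq:ode}.

Integrating \eqref{eq:ode} gives $\phi(1/2)\ge\phi(0)^{1-\kappa}$ for some $\kappa=\kappa(d,p)\in(0,1)$. Since $T_{e,r}$ depends only on $F$,
\[
\pr'(\omega\in H\cap T_{e,r},\ \omega(t)\in H)\le\min\{\pr(T_{e,r}),\phi(0)\}\le\pr(T_{e,r})^\kappa\phi(0)^{1-\kappa}\le Ce^{-cr}\phi(1/2).
\]
Use \eqref{eq:phi} and take expectations.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tail}}
We keep the notation of the previous subsection, and first prove the local estimate
\begin{equation}\label{eq:local}
\big\|G_e\cap\{\nabla_e\tD>|F|\}\big\|_t\le Ce^{-cr}\sum_{f\in F}a_f .
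\end{equation}

Let $A^-=G_e\cap\{\tD<m\}$ and $A^+=G_e\cap\{\tD>m\}$. Both satisfy $\E_F\I_{A^\pm}\le1/2$. For $f\in F$, the event $\{\nabla_f\I_{A^\pm}\ne0\}$ is contained in $G_e\cap\{\nabla_f\tD\ne0\}$. By Lemma \ref{lem:norm}(iv) and \eqref{eq:piv},
\begin{equation}\label{eq:median}
\|A^-\|_t+\|A^+\|_t\le C\sum_{f\in F}a_f .
\end{equation}

Next let $\omega\in H^*\setminus A^+$. Then $\omega\in G_e$ and $\tD(\omega)\le m<\bD(\omega^-)\le\tD(\omega^-)$. So a geodesic of $\omega$ uses an edge of a hairpin at some $w\in W$. It uses all three edges, because $w$ and $w+u_1$ have open degree two and are not its endpoints. Opening the base $f_w\in F$ shortens this geodesic, so $\nabla_{f_w}\tD\ne0$. By \eqref{eq:piv} and \eqref{eq:median},
\begin{equation}\label{eq:Hstar}
\|H^*\|_t\le\|A^+\|_t+q^{-1}\sum_{w\in W}a_{f_w}\le C\sum_{f\in F}a_f .
\end{equation}

Now suppose that $\omega\in G_e$ and $\nabla_e\tD>|F|$. A geodesic of $\sigma_e^1\omega$ uses $e$, and it provides open paths avoiding $e$ from $x_e$ and from $y_e$ to $\partial\Lambda_r(x_e)$. An open path from $x_e$ to $y_e$ in $\cE(\Lambda_r(x_e))\setminus\{e\}$ would give $\nabla_e\tD\le|F|$. Hence $T_{e,r}$ occurs, and this event does not depend on $\omega_e$. If $\tD(\sigma_e^1\omega)<m$, then $\sigma^1_e\omega\in A^-$. Otherwise $\tD(\sigma_e^0\omega)>m+|F|$, and $\sigma_e^0\omega\in H$ by \eqref{eq:bar}. Therefore
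\[
\big\|G_e\cap\{\nabla_e\tD>|F|\}\big\|_t\le q^{-1}\|A^-\cap T_{e,r}\|_t+q^{-1}\|H\cap T_{e,r}\|_t\le Ce^{-cr}\big(\|A^-\|_t+\|H^*\|_t\big).
\]
Here we used Lemma \ref{lem:norm}(iii), then Lemma \ref{lem:arms} for the event $A^-$, which is increasing in $F$, and Lemma \ref{lem:cut}. With \eqref{eq:median} and \eqref{eq:Hstar}, this proves \eqref{eq:local}.

We now sum over $e$. The left side in Proposition \ref{prop:tail} is $V_k:=\sum_e\|\{|\nabla_e\tD|\ge k\}\|_t^2$. By \eqref{eq:piv} and Lemmas \ref{lem:reg} and \ref{lem:nondeg},
\[
V_k\le V_1\le C\sum_e\big(a_e^2+\pr(G_e^c)\big)\le C\,\Oi(t).
\]
So we may assume that $k$ is large. Take $r=\lfloor(k/(2C_1))^{1/d}\rfloor$, so that $|F|<k$. At most $Ck^{2d}$ edges satisfy $r_e<r+R$, and each contributes at most $Ce^{-ck}$ by Lemma \ref{lem:reg}. All other edges satisfy \eqref{eq:local} and $h_e\ge r$. Recalling that $\nabla_e\tD\ge0$ on $G_e$, and using \eqref{eq:conv}, we get
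\[
V_k\le Ck^{2d}e^{-ck}+2\sum_{e:\,h_e\ge r}\pr(G_e^c)+Cr^{2d}e^{-cr}\Oi(t)\le C\exp(-ck^{1/d})\,(1+\Oi(t)).
\]
Lemma \ref{lem:nondeg} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:inf}}
We have $\Inf(t)=\sum_e\|\nabla_e\tD\|_t^2$ and $|\nabla_e\tD|=\sum_{k\ge1}\I(|\nabla_e\tD|\ge k)$. By Lemma \ref{lem:norm}, Minkowski's inequality and Proposition \ref{prop:tail},
\[
\Inf(t)^{1/2}\le\sum_{k\ge1}V_k^{1/2}\le C\,\Oi(t)^{1/2}.
\]
For the lower bound, note that
\[
\I(e\in\pi)\le\I_{G_e}\nabla_e\tD+\I_{G_e^c}=\nabla_e\tD+(1-\nabla_e\tD)\I_{G_e^c}.
\]
By Lemma \ref{lem:reg} and the Cauchy--Schwarz inequality, the last term has squared $L^2$ norm at most $C\pr(G_e^c)^{1/2}$. Hence $a_e^2\le2\|\nabla_e\tD\|_t^2+C\pr(G_e^c)^{1/2}$, and summing gives $\Oi(t)\le2\Inf(t)+C$. For $t\le3/4$ the right side is at most $C\Inf(t)$, by Lemma \ref{lem:nondeg}.\qed

\section{The comparison of $\Gamma\cap\Gamma^t$ and $\pi\cap\pi^t$}\label{sec:union}
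In this section we assume \eqref{BK}.

\subsection{Density of shortcuts}
Let $L\in\mathbb N$. Cut a self-avoiding lattice path of length $nL$ into $n$ consecutive \emph{pieces} of length $L$. A piece is \emph{fast} if it is open and its endpoints are at $\ell^1$ distance $L$. Let $X_n(x)$ be the least number of pieces that are not fast, over all self-avoiding lattice paths of length $nL$ from $x$, open or not. This variable depends only on $\cE(\Lambda_{nL}(x))$. Opening one edge cannot increase it, and decreases it by at most $1$.

\begin{lemma}\label{lem:fast}
There is $L=L(d,p)$ such that $\pr(X_n(x)\le n/2)\le2^{-n}$ for all $n$ and $x$.
\end{lemma}
\begin{proof}
Let $M=(2L+1)^d$ and $\beta=\sum_{|v|_1=L}\pr(\D(0,v)=L)$. By Lemma \ref{lem:perc}(e) and reflection symmetry, $\beta\le CMe^{-cL}$. Choose $L$ with $\beta M\le1/16$. Sum over the set $J$ of indices of fast pieces, with $|J|\ge n/2$, and over the endpoints of all pieces. The pieces are edge-disjoint, so the van den Berg--Kesten inequality bounds the probability by $\sum_J\beta^{|J|}M^{n-|J|}\le2^n(\beta M)^{n/2}\le2^{-n}$.
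\end{proof}

Fix this $L$. Let $n_0$ be a large integer to be chosen, and let $n_i=2^in_0$. Constants that depend on $n_0$ are written $C(n_0)$. Call $e$ \emph{far} if $n_0L\le r_e$. All but $C(n_0)$ edges are far. For a far edge $e$, let $i_e$ be the largest $i$ with $n_iL\le r_e$. For $0\le i\le i_e$ define
\[
F_i:=\cE(\Lambda_{n_iL}(x_e)),\qquad Y_i:=X_{n_i}(x_e)/n_i,\qquad \cB_i:=\{Y_i\le1/2\},
\]
\[
S_i:=G_e\cap\{\text{some geodesic uses an edge of }F_i\},\qquad A_i:=G_e\cap\{\text{every geodesic uses an edge of }F_i\}.
\]
The event $S_i$ is increasing in $F_i$. Indeed, if opening edges of $F_i$ leaves $\tD$ unchanged, then the old geodesics remain geodesics. Otherwise every new geodesic uses one of the opened edges. Finally, put
\[
\mathsf S_e:=\bigcup_{i\le i_e}\Big(S_i\cap\bigcap_{j<i}\cB_j\Big),\qquad \mathsf A_e:=\bigcup_{i\le i_e}\Big(A_i\cap\bigcap_{j<i}\cB_j\Big).
\]

\subsection{Opening a shortcut}
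It is essential that the constant in the next lemma does not depend on $n_0$.

\begin{lemma}\label{lem:short}
For every far edge $e$,
\[
\pr(e\in\Gamma\cap\Gamma^t)\le C\|\mathsf A_e\|_t\|\mathsf S_e\|_t+2\pr(G_e^c)+2^{-r_e/(2L)}.
\]
\end{lemma}
\begin{proof}
Fix $\lambda\in[1/4,1/2]$. For $i\le i_e$, let $M_{\lambda,i}$ be the event that
\begin{itemize}
\item both $\omega$ and $\omega(t)$ belong to $G_e\cap\{e\in\Gamma\}$;
\item in both configurations, $Y_j\le\lambda$ for all $j<i$;
\item $Y_i(\omega)>\lambda$.
\end{itemize}
If $\omega\notin\cB_{i_e}$, there is a first index $i\le i_e$ at which one of the two configurations has $Y_i>\lambda$. The pair $(\omega,\omega(t))$ is exchangeable and $n_{i_e}\ge r_e/(2L)$. So Lemma \ref{lem:fast} gives
\begin{equation}\label{eq:M}
\pr(e\in\Gamma\cap\Gamma^t)\le2\sum_{i\le i_e}\pr(M_{\lambda,i})+2\pr(G_e^c)+2^{-r_e/(2L)}.
\end{equation}

Suppose that $M_{\lambda,i}$ occurs. All choices below are made by fixed rules. Take a geodesic of $\omega$ through $e$, and follow it from $x_e$ towards $[z]$ for $n_iL$ steps. This is possible because $[z]\notin B_e$. The path obtained is open and $Y_i(\omega)>1/4$. So more than $n_i/4$ of its pieces have endpoints at $\ell^1$ distance less than $L$.

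For each such piece, take a shortest lattice path from its first vertex to its last. The edges of this path lie in $F_i$, and opening all of them decreases $\tD(\omega)$. Open them in order, and stop when $\tD(\omega)$ first decreases. Call the directed initial segment $\xi$ so obtained \emph{selected}. Different pieces give different starting points, so more than $n_i/4$ paths are selected.

Let $\cK_i(\omega)$ be the set of directed lattice paths of length between $1$ and $L$ whose last edge belongs to $\pi(\omega)$ and has both endpoints within chemical distance $n_iL$ of $x_e$. All these last edges lie on a single geodesic, within a subpath of length at most $2n_iL$. Hence, in every configuration,
\begin{equation}\label{eq:K}
|\cK_i(\omega)|\le Cn_i .
\end{equation}
Let $J_i(\omega)$ be the possibly empty interval $[\max_{j<i}Y_j,\ Y_i+L/n_i)$, an empty maximum being $0$. Since $0\le Y_i\le1$, the lengths of these intervals satisfy
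\begin{equation}\label{eq:J}
\sum_{i\le i_e}|J_i(\omega)|\le\sum_{i\le i_e}\Big(Y_i-\max_{j<i}Y_j\Big)_++\sum_{i\geq0}\frac L{n_i}\le1+2L .
\end{equation}

We claim that opening a selected path $\xi$ in both configurations produces a pair in the event
\[
N_{\lambda,i,\xi}:=\{\omega\in\mathsf A_e,\ \omega(t)\in\mathsf S_e,\ \lambda\in J_i(\omega),\ \xi\in\cK_i(\omega)\}.
\]
Indeed, $G_e$ and the inequalities $Y_j\le\lambda\le1/2$ for $j<i$ are preserved in both configurations. In the first configuration, the last edge of $\xi$ now belongs to $\pi$, so $A_i$ holds. That edge is reached from $x_e$ along the old geodesic and $\xi$, so $\xi\in\cK_i$. Also $Y_i$ has decreased by at most $L/n_i$, so $\lambda\in J_i$. The second configuration was in $S_i$, and it stays there because $S_i$ is increasing in $F_i$. This proves the claim.

A fixed path $\xi$ is open in both configurations with probability at least $p^{2L}$, independently of the other edges. So $\pr(M_{\lambda,i},\ \xi\text{ is selected})\le p^{-2L}\pr(N_{\lambda,i,\xi})$. Summing over $\xi$ and using \eqref{eq:K},
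\[
\frac{n_i}4\,\pr(M_{\lambda,i})\le Cn_i\,\pr\big(\omega\in\mathsf A_e,\ \omega(t)\in\mathsf S_e,\ \lambda\in J_i(\omega)\big).
\]
Divide by $n_i$, sum over $i$ and integrate over $\lambda$. By \eqref{eq:J} and Lemma \ref{lem:norm}(i),
\[
\int_{1/4}^{1/2}\sum_{i\le i_e}\pr(M_{\lambda,i})\,d\lambda\le C\,\pr(\omega\in\mathsf A_e,\ \omega(t)\in\mathsf S_e)\le C\|\mathsf A_e\|_t\|\mathsf S_e\|_t .
\]
Averaging \eqref{eq:M} over $\lambda$ finishes the proof.
\end{proof}

\subsection{Descending to a bounded scale}
Set $\varepsilon(n_0):=\sum_{i\ge1}n_i^d\,2^{-n_{i-1}/2}$. This quantity decays exponentially in $n_0$.

\begin{lemma}\label{lem:desc}
With sums over far edges,
\[
\Big(\sum_e\|\mathsf A_e\|_t^2\Big)^{1/2}\le C(n_0)\,\Oi(t)^{1/2}+C\varepsilon(n_0)\,\Ou(t)^{1/2},\qquad
\Big(\sum_e\|\mathsf S_e\|_t^2\Big)^{1/2}\le Cn_0^d\,\Ou(t)^{1/2}.
\]
\end{lemma}
\begin{proof}
For $1\le i\le i_e$, let $Z_i=\{\omega:\sigma^0_{F_{i-1}}\omega\in S_i\}$, and put $Z=\bigcup_{i=1}^{i_e}(Z_i\cap\cB_{i-1})$. We claim that
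\begin{equation}\label{eq:desc}
\mathsf A_e\subset A_0\cup Z,\qquad \mathsf S_e\subset S_0\cup Z .
\end{equation}
Take the least index $i$ that witnesses $\omega\in\mathsf A_e$, respectively $\omega\in\mathsf S_e$, and suppose $i\ge1$. Then $\omega\in\cB_{i-1}$, and $\omega\in A_i\setminus A_{i-1}$, respectively $\omega\in S_i\setminus S_{i-1}$. In either case some geodesic uses an edge of $F_i$ and avoids $F_{i-1}$. It remains a geodesic when $F_{i-1}$ is closed. Thus $\omega\in Z_i$, which proves \eqref{eq:desc}.

The event $Z_i$ does not depend on $F_{i-1}$, whereas $\cB_{i-1}$ depends only on $F_{i-1}$. Also $Z_i\subset S_i$, since $S_i$ is increasing in $F_i$. By independence and Lemma \ref{lem:fast},
\[
\|Z_i\cap\cB_{i-1}\|_t\le\pr(\cB_{i-1})^{1/2}\|S_i\|_t\le2^{-n_{i-1}/2}\sum_{f\in F_i}b_f .
\]
Likewise $\|S_0\|_t\le\sum_{f\in F_0}b_f$.

On $A_0$, closing all of $F_0$ increases $\tD$. Closing these edges one at a time, we meet a configuration in which some $f\in F_0$ belongs to $\pi$. By Lemma \ref{lem:norm}(iii),
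\[
\|A_0\|_t\le q^{-|F_0|}\sum_{f\in F_0}a_f .
\]
Insert these three bounds in \eqref{eq:desc}, and apply Minkowski's inequality and \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:union}]
Sum Lemma \ref{lem:short} over the far edges. Its last two terms have bounded sums, and the edges that are not far contribute at most $C(n_0)$ to $\Ou(t)$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:desc},
\[
\Ou(t)\le C(n_0)\sqrt{\Oi(t)\Ou(t)}+Cn_0^d\,\varepsilon(n_0)\,\Ou(t)+C(n_0).
\]
Fix $n_0=n_0(d,p)$ such that $Cn_0^d\varepsilon(n_0)\le1/2$. Since $\Ou(t)$ is finite, it follows that $\Ou(t)\le C\,\Oi(t)+C$. By Lemma \ref{lem:nondeg}, this is at most $C\,\Oi(t)$. The reverse bound and the remaining assertions hold because every geodesic $\gamma$ satisfies $\pi\subset\gamma\subset\Gamma$.
\end{proof}

\appendix
\section{The Fourier expansion: Proof of Lemma \ref{lem:norm} and of \eqref{eq:cov}}\label{app:A}
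We use the $p$-biased Fourier basis; see \cite{OD}. For finite $S\subset\cE$, let $\chi_S=\prod_{e\in S}\big((\omega_e-p)/\sqrt{p(1-p)}\big)$. These functions form an orthonormal basis of $L^2$, and $\E[\chi_S(\omega)\chi_{S'}(\omega(t))]=(1-t)^{|S|}\I(S=S')$. Writing $\hat g(S)=\E[g\chi_S]$, we get
\[
\E[g(\omega)h(\omega(t))]=\sum_S(1-t)^{|S|}\hat g(S)\hat h(S).
\]
This proves (i). Part (ii) is immediate from the definition.

The operator $\E_F$ deletes the coefficients with $S\cap F\ne\varnothing$, so $\|\E_Fg\|_t\le\|g\|_t$. Part (iii) follows, because $\I_{A'}\le q^{-|F|}\E_F\I_A$. For (iv), enumerate $F=\{f_1,\dots,f_N\}$ and telescope:
\[
\I_A\le2|\I_A-\E_F\I_A|\le2\sum_{j=1}^N\E_{\{f_1,\dots,f_{j-1}\}}\big|\I_A-\E_{\{f_j\}}\I_A\big|\le2\sum_{j=1}^N\E_{\{f_1,\dots,f_{j-1}\}}\I(\nabla_{f_j}\I_A\ne0).
\]
Taking seminorms gives (iv).

Finally, $\nabla_e$ is bounded on $L^2$. It maps $\chi_S$ to $-\chi_{S\setminus\{e\}}/\sqrt{p(1-p)}$ if $e\in S$, and to $0$ otherwise. Therefore
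\begin{equation}\label{eq:fourier}
p(1-p)\sum_e\|\nabla_eg\|_s^2=\sum_{S\ne\varnothing}|S|(1-s)^{|S|-1}\hat g(S)^2 .
\end{equation}
The integral of the right side over $s\in[t,1]$ is $\sum_{S\ne\varnothing}(1-t)^{|S|}\hat g(S)^2=\Cov(g(\omega),g(\omega(t)))$. Taking $g=\tD$ gives \eqref{eq:cov}.\qed

\section{Uniform lower bounds: Proof of Lemma \ref{lem:nondeg}}\label{app:B}
Replacing $u_2$ by $-u_2$ if necessary, we may assume that $z\notin V:=\{0,u_2,u_1+u_2\}$. Let $\eta$ be the configuration on $\cE(\Lambda_3)$ whose open edges are those of the path $0,u_2,u_1+u_2,u_1$, together with all edges that have no endpoint in $V$. All vertices of $\Lambda_3$ are connected in $\eta$. Let $\eta'$ be $\eta$ with the edge $\{0,u_1\}$ opened.

Let $A$ be the event that $0$ and $z$ belong to the infinite cluster after $\cE(\Lambda_3)$ is opened. It does not depend on $\cE(\Lambda_3)$, and $\pr(A)\ge\pr(0\in\cC_\infty)^2$ by Harris' inequality. If $A$ holds and $\omega=\eta$ on $\cE(\Lambda_3)$, then $[0]=0$, $[z]=z$, and every geodesic begins with $0,u_2,u_1+u_2,u_1$. By Lemma \ref{lem:norm}(i),
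\[
\Oi(t)\ge\pr(\{0,u_2\}\in\pi)^2\ge c .
\]

Changing $\eta$ to $\eta'$ never changes the vertex set of a cluster, so it never increases $\tD$. On $A$ it decreases $\tD$ by $2$. Thus the conditional expectations of $\tD$ given $\eta$ and given $\eta'$ differ by at least $2\pr(A)$. With $g=\tD$, it follows that
\[
\sum_{\varnothing\ne S\subset\cE(\Lambda_3)}\hat g(S)^2=\Var\big(\E[\tD\mid(\omega_f)_{f\in\cE(\Lambda_3)}]\big)\ge c .
\]
By \eqref{eq:fourier}, $\Inf(t)\ge c(1-t)^{|\cE(\Lambda_3)|}$, which is bounded below for $t\le3/4$.\qed

\begin{thebibliography}{vdBK93}
\bibitem[AB87]{AB} M.~Aizenman and D.~J.~Barsky, \emph{Sharpness of the phase transition in percolation models}, Comm. Math. Phys. 108 (1987).
\bibitem[ADS23]{ADS} D.~Ahlberg, M.~Deijfen and M.~Sfragara, \emph{Chaos, concentration and multiple valleys in first-passage percolation}, arXiv:2302.11367.
\bibitem[AG91]{AG} M.~Aizenman and G.~Grimmett, \emph{Strict monotonicity for critical points in percolation and ferromagnetic models}, J. Stat. Phys. 63 (1991).
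\bibitem[AP96]{AP} P.~Antal and A.~Pisztora, \emph{On the chemical distance for supercritical Bernoulli percolation}, Ann. Probab. 24 (1996).
\bibitem[BBR14]{BBR} P.~Balister, B.~Bollob\'as and O.~Riordan, \emph{Essential enhancements revisited}, arXiv:1402.0834.
\bibitem[BG90]{BG} C.~Bezuidenhout and G.~Grimmett, \emph{The critical contact process dies out}, Ann. Probab. 18 (1990).
\bibitem[BLM13]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem[Cha14]{Cha} S.~Chatterjee, \emph{Superconcentration and Related Topics}, Springer, 2014.
\bibitem[Dem22]{Dem} B.~Dembin, \emph{The variance of the graph distance in the infinite cluster of percolation is sublinear}, arXiv:2203.01083.
\bibitem[DT16]{DT} H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. 343 (2016).
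\bibitem[Dur84]{Dur} R.~Durrett, \emph{Oriented percolation in two dimensions}, Ann. Probab. 12 (1984).
\bibitem[GH01]{GrH} G.~Grimmett and P.~Hiemer, \emph{Directed percolation and random walk}, arXiv:math/0108062.
\bibitem[GH20]{GaH} S.~Ganguly and A.~Hammond, \emph{Stability and chaos in dynamical last passage percolation}, arXiv:2010.05837.
\bibitem[GM09]{GM} O.~Garet and R.~Marchand, \emph{D\'eviations mod\'er\'ees de la distance chimique}, arXiv:0907.0697.
\bibitem[Gri99]{Gri} G.~Grimmett, \emph{Percolation}, second edition, Springer, 1999.
\bibitem[Nak17]{Nak} S.~Nakajima, \emph{On properties of optimal paths in first passage percolation}, arXiv:1709.03647.
\bibitem[Ngu26]{Ngu} V.~Q.~Nguyen, \emph{Superconcentration and chaos in Bernoulli percolation}, arXiv:2602.01036.
\bibitem[OD14]{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem[TV23]{TV} V.~Tassion and H.~Vanneuville, \emph{Noise sensitivity of percolation via differential inequalities}, Proc. Lond. Math. Soc. 126 (2023).
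\bibitem[vdBK93]{vdBK} J.~van den Berg and H.~Kesten, \emph{Inequalities for the time constant in first-passage percolation}, Ann. Appl. Probab. 3 (1993).
\end{thebibliography}
\end{document}
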